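\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\Tr{{\mathrm{Tr}}}
\def\tr{{\mathrm{tr}}}
\def\Cay{{\mathrm{Cay}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal packings of partial difference sets]{Optimal packings of Latin square type partial difference sets in abelian groups of exponent $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An LP-packing in an abelian group of order $n^2$ is a partition of the complement of a subgroup of order $n$ into Latin square type partial difference sets of equal size. Jedwab and Li posed the problem of determining the groups that have an LP-packing with a given number of parts. For each prime $p$ and each $a\ge 1$, we solve this problem for all but finitely many of the groups $\Z_{p^2}^a\times\Z_p^{2d}$: if $d$ exceeds an explicit bound, then a packing with $p^m$ parts exists if and only if $m\le a-1$. The constructions from Galois rings and the recursive construction of Jedwab and Li require $m\le a/2$. We also prove that the condition $m\le a-1$ is necessary in every nonelementary abelian $p$-group with $a$ cyclic factors of maximal order. For odd $p$, essentially the same threshold applies to a single strongly regular Cayley graph.
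\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Our references for strongly regular graphs and for partial difference sets are \cite{BvM} and \cite{Ma}, respectively. All groups in this paper are finite, abelian and written additively.

Let $G$ be a group of order $v$, and let $D$ be a $k$-subset of $G$ with $0\notin D$ and $-D=D$. We call $D$ a $(v,k,\lambda,\mu)$ {\it partial difference set} (PDS) if each element of $D$ has exactly $\lambda$ representations as a difference of two elements of $D$, and each other nonzero element of $G$ has exactly $\mu$ such representations. (Thus all our PDSs are regular in the terminology of \cite{Ma}.) Equivalently, the Cayley graph $\Cay(G,D)$ is strongly regular with parameters $(v,k,\lambda,\mu)$. A PDS has {\it $(n,r)$ Latin square type} if
\[
(v,k,\lambda,\mu)=(n^2,\,r(n-1),\,n+r^2-3r,\,r^2-r).
\]

Many constructions of such sets produce a whole family of disjoint ones. Jedwab and Li \cite{JL} observed that the elements left uncovered form a subgroup, and they made the following definition. Let $t>1$ and $c\ge 1$ be integers, let $n=tc$, let $G$ have order $n^2$, and let $U$ be a subgroup of order $n$. A {\it $(c,t)$ LP-packing in $G$ relative to $U$} is a partition of $G\setminus U$ into $t$ PDSs of $(n,c)$ Latin square type. These PDSs are the {\it parts} of the packing. Every union of parts is again a PDS, so a packing with many parts yields strongly regular Cayley graphs with many different parameters. The problem put forward in \cite{JL} is to determine the groups in which a $(c,t)$ LP-packing exists.

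In an elementary abelian group, a spread gives an LP-packing with $t$ parts for every divisor $t>1$ of $n$. The next case is that of exponent $p^2$, where
\[
G\cong\Z_{p^2}^a\times\Z_p^{2d},\qquad a\ge 1,\ d\ge 0.
\]
This case has been studied since the work of Leung and Ma \cite{LM} and Davis \cite{Da}. Chen, Ray-Chaudhuri and Xiang \cite{CRX} used Galois rings to obtain $p^m$ parts in $\Z_{p^2}^a$ for every proper divisor $m$ of $a$. Hou, Leung and Xiang \cite{HLX} reached
\[
m=\max_{\ell\mid a}\ \ell\left(\left\lfloor\frac{a/\ell-2}{p}\right\rfloor+1\right),
\]
and Hou \cite{Hou} constructed PDSs with the same ratios $r/n$ when $d$ is a multiple of $a$. For even $a$ and $d\ge a/2$, the recursive construction of Jedwab and Li \cite[Theorem~1.1]{JL} gives $m=a/2$. All of these results have $m\le a/2$; see also \cite[Table~1]{JL}. Recently, Wu \cite[Theorem~21.1]{Wu} derived further sufficient conditions for groups of exponent at most $p^2$ from paired subspaces, without addressing necessity for arbitrary packings.

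In this paper we show that, once $d$ is large, the exact threshold is $m=a-1$. The upper bound holds for every exponent.

\begin{theorem}\label{thm:upper}
Let $G$ be an abelian $p$-group of exponent at least $p^2$, with exactly $a$ cyclic factors of maximal order. Then every LP-packing in $G$ has at most $p^{a-1}$ parts.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $p$ be a prime, $a\ge 1$, $N=\frac{p^a-1}{p-1}$, and $d\ge N^2+a+1$. Then $\Z_{p^2}^a\times\Z_p^{2d}$ has an LP-packing with $t$ parts if and only if $t=p^m$ with $1\le m\le a-1$.
\end{theorem}

The difficulty in the existence proof is the following. Character sums over a Galois ring of characteristic $p^2$ contain a root of unity coming from the trace of a Teichm\"uller element. The sets in \cite{CRX,HLX} are chosen so that only a subspace on which this root of unity behaves linearly is involved, and this limits the number of parts. We do not avoid the root of unity. We cancel it against the value of a hyperbolic quadratic sum over the factor $\Z_p^{2d}$. When the coefficients of the quadratic form are generic, these values can be prescribed freely.

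The remaining sections are arranged as follows. Section~\ref{sec:prelim} collects the facts we need about characters and Galois rings. In Section~\ref{sec:upper} we prove Theorem~\ref{thm:upper} and a version of it for a single PDS. In Section~\ref{sec:basic} we construct an LP-packing with $p^{a-1}$ parts from a pair of maps satisfying one character identity. In Section~\ref{sec:generic} we show that such pairs exist, complete the proof of Theorem~\ref{thm:main}, and give the consequences for strongly regular Cayley graphs and amorphic association schemes.

\section{Preliminaries}\label{sec:prelim}

We write $\widehat{G}$ for the character group of $G$, and $H^\perp$ for the group of characters that are trivial on a subgroup $H$. For $D\subseteq G$ and $\chi\in\widehat G$, put $\chi(D)=\sum_{g\in D}\chi(g)$. Let $\zeta_k=\exp(2\pi i/k)$.

\begin{lemma}\label{lem:char}{\em (\cite[Corollary~3.3]{Ma}; see also \cite[Section~2]{JL})}
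Let $|G|=n^2$, and let $D$ be a subset of $G\setminus\{0\}$ of size $r(n-1)$. Then $D$ is a PDS of $(n,r)$ Latin square type if and only if $\chi(D)\in\{-r,n-r\}$ for every nontrivial $\chi\in\widehat G$.
\end{lemma}

The next lemma is a special case of the multiplier theorem for PDSs \cite{Ma}.

\begin{lemma}\label{lem:mult}
If $D$ is a PDS of Latin square type in $G$, and $u$ is an integer prime to $|G|$, then $uD=D$.
\end{lemma}

\begin{proof}
For each $\chi\in\widehat G$, the number $\chi(uD)$ is a Galois conjugate of the rational integer $\chi(D)$. So $uD$ and $D$ have the same character values.
\end{proof}

We will recognize LP-packings by the following form of the character criterion in \cite[Section~3]{JL}.

\begin{lemma}\label{lem:crit}
Let $|G|=n^2$, let $U$ be a subgroup of order $n$, and let $\Gamma$ be a group of order $t>1$, where $n=tc$. Suppose that $F\colon G\to\Gamma$ vanishes on $U$, that $F^\ast\colon\widehat G\to\Gamma$ vanishes on $U^\perp$, and that
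\begin{equation}\label{eq:crit}
\sum_{g\in G}\rho(F(g))\overline{\chi(g)}=n\,\rho(-F^\ast(\chi))
\end{equation}
for all $\chi\in\widehat G$ and all nontrivial $\rho\in\widehat\Gamma$. Then the sets
\[
P_i=\{g\in G\setminus U\mid F(g)=i\},\qquad i\in\Gamma,
\]
form a $(c,t)$ LP-packing in $G$ relative to $U$.
\end{lemma}

\begin{proof}
Put $S(\rho,\chi)=\sum_{g\in G\setminus U}\rho(F(g))\overline{\chi(g)}$. By orthogonality,
\[
\overline{\chi(P_i)}=\frac1t\sum_{\rho\in\widehat\Gamma}\rho(-i)S(\rho,\chi).
\]
The sum of $\overline{\chi}$ over $U$ is $n$ if $\chi\in U^\perp$, and $0$ otherwise. Hence, for nontrivial $\rho$, we have $S(\rho,\chi)=0$ if $\chi\in U^\perp$, and $S(\rho,\chi)=n\rho(-F^\ast(\chi))$ otherwise. For trivial $\rho$, we have $S(\rho,\chi)=\overline{\chi(G)}-\overline{\chi(U)}$. It follows that
\begin{equation}\label{eq:values}
\chi(P_i)=\begin{cases}
c(n-1),&\text{if $\chi$ is trivial},\\
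n-c,&\text{if $\chi\notin U^\perp$ and $F^\ast(\chi)=-i$},\\
-c,&\text{otherwise}.
\end{cases}
\end{equation}
Lemma~\ref{lem:char} now applies.
\end{proof}

From now on, $p$ is a prime and $q=p^a$. Let $\Tr$ be the trace from $\F_q$ to $\F_p$, and let $\psi(x)=\zeta_p^{\Tr(x)}$. We also use the field $E=\F_{p^d}$, whose trace to $\F_p$ is denoted by $\tr$.

\begin{lemma}\label{lem:hyp}
For $\gamma\in E^\ast$ and $u_1,u_2\in E$, we have
\[
\sum_{h_1,h_2\in E}\zeta_p^{\tr(\gamma h_1h_2+u_1h_1+u_2h_2)}=p^d\,\zeta_p^{-\tr(u_1u_2/\gamma)}.
\]
\end{lemma}

\begin{proof}
The sum over $h_1$ vanishes unless $h_2=-u_1/\gamma$.
\end{proof}

Let $R$ be the Galois ring of characteristic $p^2$ with residue field $\F_q$. The following facts can be found in \cite{Wan}. The additive group of $R$ is $\Z_{p^2}^a$. The Teichm\"uller lift $x\mapsto[x]$ from $\F_q$ to $R$ is multiplicative, it maps $\F_p$ into $\Z_{p^2}$, and each element of $R$ is uniquely of the form $[x]+p[y]$ with $x,y\in\F_q$. The trace $T\colon R\to\Z_{p^2}$ is $\Z_{p^2}$-linear and reduces to $\Tr$ modulo $p$. The additive characters of $R$ are the maps $k\mapsto\zeta_{p^2}^{T(kk')}$, one for each $k'\in R$. For $k'=[z]+p[v]$, this character is
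\begin{equation}\label{eq:ringchar}
\chi_{z,v}([x]+p[y])=\zeta_{p^2}^{T([xz])}\,\psi(xv+yz).
\end{equation}
If $\alpha\in\F_q$ and $\Tr(\alpha)=0$, then $T([\alpha])\in p\Z_{p^2}$, and we define $\theta(\alpha)\in\F_p$ by $T([\alpha])=p\,\theta(\alpha)$. The facts above give
\begin{equation}\label{eq:theta}
\theta(u\alpha)=u\,\theta(\alpha)\qquad\text{for all }u\in\F_p.
\end{equation}
In general $\theta$ is not additive.

\section{Upper bounds}\label{sec:upper}

In this section, $G$ is an abelian $p$-group of order $n^2$ and exponent $p^s$, where $s\ge 2$, with exactly $a$ cyclic factors of order $p^s$. Let $A$ and $B$ be the image and the kernel of multiplication by $p^{s-1}$ on $G$. Then $|A|=|G/B|=q$.

\begin{lemma}\label{lem:count}
Let $D$ be a PDS of $(n,r)$ Latin square type in $G$. Then
\[
(p-1)\,|D\setminus B|\le(q-1)(r^2-r)+(n-2r)\,|D\cap A|.
\]
\end{lemma}

\begin{proof}
We count the pairs $(g,g')\in D\times D$ with $g'-g\in A\setminus\{0\}$. Their number is $(q-1)\mu+(\lambda-\mu)|D\cap A|$, which is the right hand side. If $g\in D\setminus B$, then $p^{s-1}g$ is an element of order $p$ in $A$. By Lemma~\ref{lem:mult}, the elements $g'=(1+jp^{s-1})g$ with $1\le j\le p-1$ lie in $D$. So each such $g$ is the first entry of at least $p-1$ pairs.
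\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Consider a $(c,t)$ LP-packing in $G$ relative to $U$. Since $t$ divides $n$, it is a power of $p$, and it suffices to exclude $t\ge q$. Put $u=|A\cap U|$. Summing the inequality of Lemma~\ref{lem:count} over the $t$ parts, and using $p-1\ge1$ and $tc=n$, we obtain
\begin{align*}
|G\setminus(B\cup U)|&\le(q-1)(nc-n)+(n-2c)(q-u)\\
&=(q-1)\frac{n^2}{t}-n(u-1)-2c(q-u).
\end{align*}
Multiplication by $p^{s-1}$ maps $U$ into $A\cap U$ with kernel $B\cap U$. Hence $|B\cap U|\ge n/u$, and
\[
|G\setminus(B\cup U)|=n^2-\frac{n^2}{q}-n+|B\cap U|\ge(q-1)\frac{n^2}{q}-n+\frac nu.
\]
If $t\ge q$, the two estimates together give
\[
\frac{n(u-1)^2}{u}+2c(q-u)\le 0.
\]
Both terms are nonnegative. So $u=1$ and $u=q$, which is impossible.
\end{proof}

When $p$ is odd, Lemma~\ref{lem:count} excludes even a single PDS.

\begin{proposition}\label{prop:single}
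If $p$ is odd, then $G$ contains no PDS of $(n,r)$ Latin square type with $q\le r\le n/q$.
\end{proposition}

\begin{proof}
Suppose that $D$ is such a PDS. By Lemma~\ref{lem:char},
\[
|D\cap B|=\frac1q\sum_{\chi\in B^\perp}\chi(D)\le\frac{r(n-1)+(q-1)(n-r)}{q}.
\]
Put $\nu=n/q$. Then $|D\setminus B|\ge(q-1)\nu(r-1)$. We have $n\ge qr>2r$ and $|D\cap A|\le q-1$, so Lemma~\ref{lem:count} yields
\[
2\nu(r-1)\le r^2-3r+n\le r^2-3r+\nu r.
\]
Thus $\nu(r-2)\le r(r-3)$. This contradicts $\nu\ge r\ge 3$.
\end{proof}

\section{A basic construction}\label{sec:basic}

Let $a\ge 2$, and let $V$ be an elementary abelian group of order $p^{2d}$. We say that two maps
\[
b\colon\F_q^\ast\times V\to\F_q,\qquad b^\ast\colon\F_q^\ast\times\widehat V\to\F_q
\]
form a {\it compensating pair} on $V$ if
\begin{equation}\label{eq:comp}
\sum_{h\in V}\psi\big(z\,b(x,h)\big)\overline{\varphi(h)}=p^d\,\zeta_p^{\theta(xz)}\,\psi\big(-x\,b^\ast(z,\varphi)\big)
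\end{equation}
for all $\varphi\in\widehat V$ and all $x,z\in\F_q^\ast$ with $\Tr(xz)=0$.

In the construction below, the units $[x]+p[y]$ of $R$ are sorted according to the quotient $y/x$, as in \cite{CRX,HLX}, except that $y$ is first shifted by $b$. On the nonunits we use Dillon's spread function \cite{Di}.

\begin{proposition}\label{prop:basic}
Assume that $d\ge a-1$ and that there is a compensating pair on $V$. Then $G=R\times V\cong\Z_{p^2}^a\times\Z_p^{2d}$ has an LP-packing with $p^m$ parts for each $m$ with $1\le m\le a-1$.
\end{proposition}

\begin{proof}
Here $n=qp^d$. Identify $V$ with $E\times E$, and identify $w=(w_1,w_2)\in E\times E$ with the character
\[
\varphi_w(h)=\zeta_p^{\tr(h_1w_1+h_2w_2)},\qquad h=(h_1,h_2)\in V.
\]
We write $(x,y,h)$ for the element $([x]+p[y],h)$ of $G$, and $(z,v,w)$ for the character $\chi_{z,v}\times\varphi_w$ of $G$. The subgroup $U=pR\times(\{0\}\times E)$ has order $n$ and is given by $x=0$, $h_1=0$. By \eqref{eq:ringchar}, $U^\perp$ is given by $z=0$, $w_2=0$.

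Let $\Gamma$ be the additive group $\F_q/\F_p$, of order $p^{a-1}$. Since $d\ge a-1$, there is a surjective $\F_p$-linear map $\pi\colon E\to\Gamma$. Define
\[
F(x,y,h)=\begin{cases}
x^{-1}\big(y+b(x,h)\big)+\F_p,&\text{if }x\ne0,\\
\pi(h_2/h_1),&\text{if }x=0,\ h_1\ne0,\\
0,&\text{if }x=0,\ h_1=0,
\end{cases}
\]
and
\[
F^\ast(z,v,w)=\begin{cases}
z^{-1}\big(v+b^\ast(z,\varphi_w)\big)+\F_p,&\text{if }z\ne0,\\
\pi(w_1/w_2),&\text{if }z=0,\ w_2\ne0,\\
0,&\text{if }z=0,\ w_2=0.
\end{cases}
\]
These maps vanish on $U$ and on $U^\perp$, respectively. We verify \eqref{eq:crit}.

A nontrivial character of $\Gamma$ has the form $\rho(y+\F_p)=\psi(\alpha y)$, where $\alpha\in\F_q^\ast$ and $\Tr(\alpha)=0$. Fix $\rho$ and $\chi=(z,v,w)$. Write the left hand side of \eqref{eq:crit} as $\Sigma_1+\Sigma_0$, where $\Sigma_1$ collects the terms with $x\ne0$ and $\Sigma_0$ those with $x=0$. By \eqref{eq:ringchar},
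\[
\Sigma_1=\sum_{x\in\F_q^\ast}\zeta_{p^2}^{-T([xz])}\psi(-xv)
\sum_{y\in\F_q}\psi\big((\alpha x^{-1}-z)y\big)
\sum_{h\in V}\psi\big(\alpha x^{-1}b(x,h)\big)\overline{\varphi_w(h)}.
\]
The sum over $y$ equals $q$ if $xz=\alpha$, and $0$ otherwise. So $\Sigma_1=0$ if $z=0$. If $z\ne0$, only $x=\alpha/z$ contributes. For this $x$ we have $\Tr(xz)=0$, and \eqref{eq:comp} gives
\begin{align*}
\Sigma_1&=\zeta_p^{-\theta(\alpha)}\psi(-xv)\cdot q\cdot p^d\,\zeta_p^{\theta(\alpha)}\psi\big(-x\,b^\ast(z,\varphi_w)\big)\\
&=n\,\psi\big(-\alpha z^{-1}(v+b^\ast(z,\varphi_w))\big)=n\,\rho(-F^\ast(\chi)).
\end{align*}

We turn to $\Sigma_0$. Since $\pi$ is surjective, $\rho\circ\pi$ is a nontrivial character of $E$. Thus $\rho(\pi(e))=\zeta_p^{\tr(\beta e)}$ for some $\beta\in E^\ast$ and all $e\in E$. We get
\[
\Sigma_0=\sum_{y\in\F_q}\psi(-yz)\left(\sum_{h_1\in E^\ast}\sum_{h_2\in E}\zeta_p^{\tr((\beta/h_1-w_2)h_2-h_1w_1)}+\sum_{h_2\in E}\zeta_p^{-\tr(h_2w_2)}\right).
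\]
So $\Sigma_0=0$ if $z\ne0$. Let $z=0$. If $w_2\ne0$, then only $h_1=\beta/w_2$ contributes, and $\Sigma_0=n\zeta_p^{-\tr(\beta w_1/w_2)}$. If $w_2=0$, then only the last sum contributes, and $\Sigma_0=n$. In both cases $\Sigma_0=n\rho(-F^\ast(\chi))$. This proves \eqref{eq:crit}.

Finally, let $1\le m\le a-1$, and compose $F$ and $F^\ast$ with a surjective homomorphism $\Gamma\to\Z_p^m$. A nontrivial character of $\Z_p^m$ pulls back to a nontrivial character of $\Gamma$, so the composed maps also satisfy \eqref{eq:crit}. Lemma~\ref{lem:crit} gives the required packing.
\end{proof}

In the smallest case with $a-1>a/2$, a compensating pair is easy to write down.

\begin{example}\label{ex:small}
Let $p=2$, $a=3$, $d=2$ and $V=\F_{16}$. The nonzero elements of $K=\{\alpha\in\F_8\mid\Tr(\alpha)=0\}$ are the roots of $X^3+X+1$. Their Teichm\"uller lifts are the roots of $X^3+2X^2+X+3$ over $\Z_4$, and so they have trace $2$. Hence $\theta(\alpha)=1$ for all three of them.

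Let $\varphi_w(h)=(-1)^{\Tr_{16/2}(hw)}$ for $w\in\F_{16}$. For $\gamma\in\F_4^\ast$ we have
\[
\gamma(h+w^4/\gamma)^5=\gamma h^5+\Tr_{16/4}(hw)+\gamma^2w^5 .
\]
The norm $h\mapsto h^5$ takes each value in $\F_4^\ast$ five times. Therefore
\[
\sum_{h\in\F_{16}}(-1)^{\Tr_{4/2}(\gamma h^5)}\varphi_w(h)=-4\,(-1)^{\Tr_{4/2}(\gamma^2w^5)}.
\]
Fix an additive isomorphism $j\colon K\to\F_4$. Both $j(\alpha)$ and $j(\alpha)^2$ are additive in $\alpha$, so there are elements $e(h),e^\ast(w)\in\F_8$ such that
\[
\Tr(\alpha e(h))=\Tr_{4/2}(j(\alpha)h^5),\qquad\Tr(\alpha e^\ast(w))=\Tr_{4/2}(j(\alpha)^2w^5)
\]
for all $\alpha\in K$. Then $b(x,h)=xe(h)$ and $b^\ast(z,\varphi_w)=ze^\ast(w)$ satisfy \eqref{eq:comp}. Thus $\Z_4^3\times\Z_2^4$ has an $(8,4)$ LP-packing, and by Theorem~\ref{thm:upper} it has none with more parts.
\end{example}

\section{Compensating pairs from generic linear maps}\label{sec:generic}

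In this section we assume that $a\ge2$ and $d\ge N^2+a+1$, where $N=\frac{q-1}{p-1}$. Let $L$ be a set of representatives for the cosets of $\F_p^\ast$ in $\F_q^\ast$, so that $|L|=N$. Fix an injective $\F_p$-linear map $\iota\colon\F_q\to E$, and put
\[
M(x,z)=\iota(x)\iota(z),\qquad x,z\in\F_q.
\]
The map $M$ is $\F_p$-bilinear, and $M(x,z)\ne0$ whenever $xz\ne0$. We do not require $\F_q$ to be a subfield of $E$.

\subsection{Existence of compensating pairs}

\begin{lemma}\label{lem:indep}
There exist injective $\F_p$-linear maps $\xi,\eta\colon\F_q\to E$ such that the $N^2$ elements
\[
\frac{M(x,z)^2}{\xi(x)\eta(z)},\qquad(x,z)\in L\times L,
\]
are linearly independent over $\F_p$.
\end{lemma}

\begin{proof}
Fix a basis of $\F_q$ over $\F_p$. For $x\in\F_q$ with coordinates $x_1,\ldots,x_a$, define linear forms
\[
X_x=\sum_{i=1}^ax_iX^{(i)},\qquad Z_x=\sum_{i=1}^ax_iZ^{(i)}
\]
in the polynomial ring over $E$ with the $2a$ variables $X^{(i)},Z^{(i)}$. For each nonzero array $C=(C_{x,z})\in\F_p^{L\times L}$, put
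\[
f_C=\sum_{x,z\in L}C_{x,z}\,M(x,z)^2\prod_{x'\in L\setminus\{x\}}X_{x'}\prod_{z'\in L\setminus\{z\}}Z_{z'}.
\]

We claim that $f_C\ne0$. Choose $(x,z)$ with $C_{x,z}\ne0$, and reduce modulo the ideal generated by $X_x$ and $Z_z$. Every summand other than the one indexed by $(x,z)$ has $X_x$ or $Z_z$ as a factor, so it reduces to zero. The coordinate vectors of distinct elements of $L$ are linearly independent in pairs, over $\F_p$ and hence over $E$. So no factor of the remaining summand reduces to zero. The quotient ring is a polynomial ring over $E$, and in particular an integral domain. This proves the claim.

It follows that
\[
f=\prod_{x\in L}X_xZ_x\cdot\prod_{C\ne0}f_C
\]
is a nonzero polynomial. Its degree is at most $2Np^{N^2}$, which is less than $p^{N^2+a+1}\le|E|$. Hence $f$ is nonzero at some point of $E^{2a}$. Let $\xi(x)$ and $\eta(x)$ be the values of $X_x$ and $Z_x$ at this point. The maps $\xi$ and $\eta$ are $\F_p$-linear and have no zero in $L$, so they are injective. Dividing the value of $f_C$ by $\prod_{x\in L}\xi(x)\eta(x)$, we find that
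\[
\sum_{x,z\in L}C_{x,z}\frac{M(x,z)^2}{\xi(x)\eta(z)}\ne0
\]
for every $C\ne0$.
\end{proof}

\begin{theorem}\label{thm:comp}
There is a compensating pair on $V=E\times E$.
\end{theorem}

\begin{proof}
Take $\xi$ and $\eta$ from Lemma~\ref{lem:indep}. An $\F_p$-linear functional on $E$ may be prescribed arbitrarily on linearly independent elements, and every such functional has the form $e\mapsto\tr(\kappa e)$. Thus there is $\kappa\in E$ such that
\begin{equation}\label{eq:kappa}
\tr\left(\frac{\kappa\,M(x,z)^2}{\xi(x)\eta(z)}\right)=-\theta(xz)
\end{equation}
for all $x,z\in L$ with $\Tr(xz)=0$. If $x$ or $z$ is multiplied by $u\in\F_p^\ast$, then the left hand side is multiplied by $u^2/u=u$. By \eqref{eq:theta}, so is the right hand side. Hence \eqref{eq:kappa} holds for all $x,z\in\F_q^\ast$ with $\Tr(xz)=0$.

For $x\in\F_q^\ast$ and $h=(h_1,h_2)\in V$, let $b(x,h)$ be the element of $\F_q$ such that
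\begin{equation}\label{eq:defb}
\Tr\big(z\,b(x,h)\big)=\tr\left(\frac{\eta(z)h_1h_2+M(x,z)(\kappa h_1+h_2)}{\xi(x)}\right)
\end{equation}
for all $z\in\F_q$. It exists because the right hand side is $\F_p$-linear in $z$. Let $\varphi_w$ be as in the proof of Proposition~\ref{prop:basic}. For $z\in\F_q^\ast$ and $w=(w_1,w_2)\in E\times E$, let $b^\ast(z,\varphi_w)$ be the element of $\F_q$ such that
\begin{equation}\label{eq:defbstar}
\Tr\big(x\,b^\ast(z,\varphi_w)\big)=\tr\left(\frac{\xi(x)w_1w_2-M(x,z)(w_1+\kappa w_2)}{\eta(z)}\right)
\end{equation}
for all $x\in\F_q$. It exists because the right hand side is $\F_p$-linear in $x$.

Now fix $x,z\in\F_q^\ast$ with $\Tr(xz)=0$, and abbreviate $\xi(x)$, $\eta(z)$ and $M(x,z)$ to $\xi$, $\eta$ and $M$. By \eqref{eq:defb}, the left hand side of \eqref{eq:comp} for $\varphi=\varphi_w$ is the sum in Lemma~\ref{lem:hyp} with
\[
\gamma=\frac{\eta}{\xi},\qquad u_1=\frac{\kappa M}{\xi}-w_1,\qquad u_2=\frac{M}{\xi}-w_2.
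\]
We have
\[
\frac{u_1u_2}{\gamma}=\frac{(\kappa M-\xi w_1)(M-\xi w_2)}{\xi\eta}
=\frac{\kappa M^2}{\xi\eta}+\frac{\xi w_1w_2-M(w_1+\kappa w_2)}{\eta}.
\]
By \eqref{eq:kappa} and \eqref{eq:defbstar},
\[
-\tr(u_1u_2/\gamma)=\theta(xz)-\Tr\big(x\,b^\ast(z,\varphi_w)\big).
\]
So Lemma~\ref{lem:hyp} gives exactly \eqref{eq:comp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of parts of an LP-packing is a divisor $t>1$ of $n=p^{a+d}$, and $t\le p^{a-1}$ by Theorem~\ref{thm:upper}. This proves necessity, and it settles the case $a=1$. For $a\ge2$, sufficiency follows from Theorem~\ref{thm:comp} and Proposition~\ref{prop:basic}.
\end{proof}

\subsection{Strongly regular Cayley graphs and association schemes}

We keep the assumptions of this section, and put $G=\Z_{p^2}^a\times\Z_p^{2d}$ and $n=p^{a+d}$. Recall that an association scheme is {\it amorphic} if every way of merging its nontrivial classes gives an association scheme.

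\begin{corollary}\label{cor:amorphic}
The group $G$ contains PDSs of $(n,r)$ Latin square type for $r=jp^{d+1}$ and for $r=jp^{d+1}+1$, whenever $1\le j<p^{a-1}$. Moreover, there is an amorphic association scheme on $G$ whose $p^{a-1}+1$ nontrivial classes are Cayley graphs.
\end{corollary}

\begin{proof}
Take the packing with $p^{a-1}$ parts constructed above, for which $c=p^{d+1}$. By \eqref{eq:values}, a nontrivial character in $U^\perp$ takes the value $-c$ on every part, and it takes the value $n-1$ on $U\setminus\{0\}$. A character outside $U^\perp$ takes the value $n-c$ on exactly one part, $-c$ on the other parts, and $-1$ on $U\setminus\{0\}$. By Lemma~\ref{lem:char}, a union of $j$ parts, without or with $U\setminus\{0\}$, is a PDS with the stated parameters.

The Cayley graphs of the parts and of $U\setminus\{0\}$ decompose the complete graph on $G$ into strongly regular graphs of Latin square type. By a theorem of van Dam \cite[Theorem~3]{vD}, any such decomposition is an amorphic association scheme.
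\end{proof}

\begin{corollary}\label{cor:single}
Let $p$ be odd and $1\le m\le d$. Then there is a strongly regular Cayley graph on $G$ with parameters $(n^2,r(n-1),n+r^2-3r,r^2-r)$, where $r=n/p^m$, if and only if $m\le a-1$.
\end{corollary}

\begin{proof}
If $m\le a-1$, take one part of a packing from Theorem~\ref{thm:main}. If $a\le m\le d$, then $q\le r\le n/q$, and Proposition~\ref{prop:single} applies.
\end{proof}

\begin{remark}
We have made no attempt to minimize $d$. For $p=2$ and $a=3$, Theorem~\ref{thm:main} requires $d\ge53$, whereas Example~\ref{ex:small} has $d=2$. In general, the least $d$ for which $\Z_{p^2}^a\times\Z_p^{2d}$ has an LP-packing with $p^{a-1}$ parts remains to be found. Our packings are all relative to an elementary abelian subgroup containing $pG$, and we have not determined which other subgroups $U$ can occur. Finally, we do not know whether the bound of Theorem~\ref{thm:upper} can be attained when $a\ge3$ and the exponent is at least $p^3$.
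\end{remark}

\end{document}
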